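\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\TS}{\rho_{\mathrm{TS}}}
\newcommand{\LS}{\rho_{\mathrm{LS}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\df}{def}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}}

\title{Sharp Stability Bounds for Kinetic Euclidean MSTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree on moving points is \emph{stable} if it changes gradually as the points move. Meulemans, Speckmann, Verbeek, and Wulms showed that a stateless algorithm whose output moves continuously through a flip graph is at best an $\Omega(\sqrt n)$-approximation of the Euclidean minimum spanning tree. We determine the optimal ratio up to an additive constant: it is $n-\sqrt{2n}\pm O(1)$ in every dimension, for edge flips, rotations, and slides alike. We then consider state-aware algorithms that slide edges at most $K$ times as fast as the points move, for which a linear lower bound was known when $K\le c/\log n$. In every fixed dimension $d\ge2$ we find a threshold at $K=\Theta(n)$: the optimal ratio is linear below it and constant above it. We also lower the upper bound on the topological stability ratio for edge rotations from $4/3$ to $5/4$.
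\end{abstract}

\section{Introduction}

Networks on moving objects have to be updated as the objects move. Kinetic data structures~\cite{BGH} aim to compute such updates quickly. When the network is shown to a user or exists physically, the updates themselves carry a cost, and we want the network to be \emph{stable}: it should change little when the objects move little. Optimal networks rarely behave in this way. An arbitrarily small motion can cause a Euclidean minimum spanning tree (EMST) to lose an edge in one place and gain an edge in another.

Meulemans, Speckmann, Verbeek, and Wulms~\cite{MSVW} developed a framework to quantify how much solution quality must be given up for stability. \emph{Topological stability} asks the output to change continuously, and \emph{Lipschitz stability} also limits its speed. An algorithm may be \emph{stateless}, seeing only the current input, or \emph{state-aware}, remembering the past. For EMSTs on $n$ points, a tree that never changes is an $(n-1)$-approximation. The question is how far stable algorithms can improve on this.

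\mypar{Results and organization}
Our main result is that stateless algorithms improve on a fixed tree by $\sqrt{2n}\pm O(1)$, and by no more. Our second result determines the Lipschitz stability ratio up to constant factors, for all speeds $K$ outside a constant-factor window. Describing this ratio as a function of $K$ was posed as an open problem in~\cite{MSVW}. Table~\ref{tab} lists the bounds.

Section~\ref{sec:fw} recalls the framework. Section~\ref{sec:top} treats topological stability, first for state-aware and then for stateless algorithms. Section~\ref{sec:lip} treats Lipschitz stability, and Section~\ref{sec:con} lists what remains open.

\begin{table}[ht]
\centering
\caption{Stability ratios for kinetic EMSTs. The last row assumes a fixed dimension $d\geq2$.}\label{tab}
\smallskip
\begin{tabular}{l|c|c}
 & Previous~\cite{MSVW} & This paper\\ \hline
Topological, stateless & $\Omega(\sqrt n)$ & $n-\sqrt{2n}\pm O(1)$\\
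Topological, state-aware, rotations & $\le 4/3$ & $\le 5/4$\\
Lipschitz, state-aware, slides & $\Theta(n)$ for $K\le c/\log n$ & $\Theta(n)$ for $K\le n/40$\\
 & & $\Theta(1)$ for $K\ge Cn$
\end{tabular}
\end{table}

\mypar{Related work}
To our knowledge, the bounds of~\cite{MSVW} have not been improved before. The framework has been applied to $k$-centers~\cite{HKMVW} and to shape descriptors~\cite{MVW}. Other notions of stability include using one tree for an entire motion~\cite{Aki}, Lipschitz continuity of randomized graph algorithms~\cite{KY}, and bounded recourse under insertions and deletions~\cite{BSS}.

Two ideas in our stateless lower bound come from~\cite{MSVW}: mapping a contractible family of inputs into the flip graph, and stretching a tree along its $2$-coloring. Our way of evading the algorithm resembles a robber strategy in graph searching~\cite{ST}. Our Lipschitz algorithm uses randomly shifted grids~\cite{Aro}. The idea of using, inside a grid cell, only edges much shorter than the cell is due to Andoni et al.~\cite{ANOY}. We bound tree weights by counting components, following Chazelle et al.~\cite{CRT}. As in deformable spanners~\cite{GGN}, coarse scales change less often than fine ones, and we spread their updates over time in the style of global rebuilding~\cite{Ove}.

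\section{Stability framework}\label{sec:fw}

An \emph{input} is a sequence $P=(p_1,\dots,p_n)$ of $n\ge3$ points in $\reals^d$, and $W(P)$ is the length of its EMST. As in~\cite{MVW}, we assume that the points do not all coincide, so $W(P)>0$. Proposition~\ref{prop:collapse} shows what happens otherwise. No two points are farther apart than $W(P)$, so every spanning tree is an $(n-1)$-approximation.

An \emph{edge flip} turns one spanning tree into another by replacing a single edge. It is a \emph{rotation} if the old and the new edge share an endpoint. A rotation of $uv$ to $uw$ is a \emph{slide along $vw$} if $vw$ is an edge of the tree. Each operation defines a \emph{flip graph} on the spanning trees. The solution space $\Sol$ is this graph, with each edge viewed as a unit interval. The cost of a tree is its length, and costs are interpolated linearly along the edges of $\Sol$.

An algorithm is \emph{topologically stable} if it turns every continuous motion into a continuous path in $\Sol$. A stateless algorithm of this kind is a continuous map $\A$ from inputs to $\Sol$. The output of a state-aware algorithm may depend on the motion up to the present. The \emph{topological stability ratio} $\TS$ is the infimum, over all such algorithms, of the worst-case ratio between the cost of the output and $W(P)$.

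For Lipschitz stability we use slides and the metrics of~\cite{MSVW}. Motions have finite length with respect to the distance $\max_i\|p_i-p_i'\|$. During a slide along an edge $g$, the output travels the distance $\int |g|\,|\mathrm d\lambda|$. Here $\lambda\in[0,1]$ is the progress of the slide and $|g|$ is the current length of $g$. A topologically stable algorithm is \emph{$K$-Lipschitz stable} if, in every time interval, the output travels at most $K$ times as far as the input. The corresponding ratio for state-aware algorithms is $\LS(K)$. All algorithms are deterministic, and running time is not restricted.

\begin{lemma}\label{lem:slides}
(a) A flip that replaces $e$ by $e'$ can be carried out by sliding $e$ once along each other edge of the cycle that $e'$ closes.
(b) A subtree on a vertex set $X$ can be turned into any other tree on $X$ by at most $2|X|$ slides within $X$.
\end{lemma}
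\begin{proof}
For (a), slide the two endpoints of $e$ along the cycle to those of $e'$. For (b), fix a root in $X$. Sliding the parent edge of a vertex at depth two to the root increases the degree of the root. Thus both trees reach the same star within $|X|$ slides, and slides are reversible.
\end{proof}

\section{Topological stability}\label{sec:top}

\subsection{Topological stability of state-aware algorithms for EMSTs}

We adopt the convention of~\cite{MSVW} for upper bounds: the algorithm keeps an EMST, and whenever an edge must be replaced by another of equal length, it performs the necessary operations at that instant. We gain over the bound of $4/3$ by allowing a third edge of the cycle to be absent temporarily.

\begin{theorem}
For state-aware algorithms and edge rotations, $\TS\le 5/4$.
\end{theorem}
\begin{proof}
Let $T$ and $T'=T-e+e'$ be EMSTs, where $e=uv$ and $e'=u'v'$ have length $\ell$. Removing $e$ and $e'$ from the cycle of $T+e'$ leaves two paths. Let the shorter one be $\Gamma$, from $u$ to $u'$, and put $x=W/4$. Then $\ell+2|\Gamma|\le4x$. Distances between vertices of $\Gamma$ are measured along $\Gamma$.

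If some vertex $a$ of $\Gamma$ is within distance $x$ of both ends, rotate $uv$ to $av$, then to $av'$, and then to $u'v'$. Each of these edges has length at most $\ell+x$, so each tree has length at most $W+x$.

Otherwise, let $a'$ be the first vertex of $\Gamma$ at distance more than $x$ from $u$, and let $g=aa'$ be the edge preceding it. Then $a$ is at distance more than $x$ from $u'$. Let $\alpha$ be the distance from $u$ to $a$, and $\beta$ the distance from $a'$ to $u'$. We have $\alpha,\beta<|\Gamma|-x$ and $|g|>2x-|\Gamma|$. Rotate $g$ to $v'a'$ and then to $e'$. Next rotate $e$ to $av$ and then to $g$. This yields $T'$, and every intermediate tree has length at most
\[
W-|g|+\ell+\max(\alpha,\beta)<W+\ell+2|\Gamma|-3x\le W+x.\qedhere
\]
\end{proof}

\subsection{Topological stability of stateless algorithms for EMSTs}

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $\Sol$ be defined by edge flips, edge rotations, or edge slides. For stateless algorithms,
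\[
n-\sqrt{2n}-4\ \le\ \TS\ \le\ n-\sqrt{2n}+36 .
\]
For $d\ge2$ this remains true if the points must be pairwise distinct.
\end{theorem}

For the lower bound, we follow the output through the flip graph with an input on which almost every tree edge has length $W$. A fixed-point argument then produces an input that the algorithm answers with the very solution it was designed against. The upper bound builds vertices of high degree to obstruct this strategy.

When $W(P)=1$, the \emph{deficiency} of a tree $T$ is $\df(T,P)=\sum_{e\in T}(1-|e|)$. All its terms are nonnegative. We extend it linearly to $\Sol$, so a solution $s$ has approximation ratio $n-1-\df(s,P)$.

\paragraph{Constructing the inputs.}
Let $Q=\{x\in[0,1]^n: x_1=0,\ x_2=1\}$. We view its elements as inputs on a line, all of which have $W=1$. A \emph{corner} is an element of $Q\cap\{0,1\}^n$. At a corner, an edge has length one or is \emph{collapsed}. Every tree has a corner with at most one collapsed edge: remove an edge from the path between $p_1$ and $p_2$, and $2$-color the two parts.

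\begin{lemma}\label{lem:invert}
Let a tree on $s$ vertices be properly $2$-colored by the positions $0$ and $1$. Its vertices can be moved continuously within $[0,1]$ to the opposite coloring, while $\sum_e(1-|e|)\le s/2$.
\end{lemma}
\begin{proof}
We use induction; the case $s=1$ is trivial. If some edge separates two subtrees with at least two vertices each, invert these one after the other. The sum stays at most $1+(s-2)/2$. Otherwise the tree is a star. Move its center to $1/2$, move the leaves across one at a time, and then finish moving the center. The sum stays at most $(s-2)/2+1$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $T$ have $j\ge2$ collapsed edges at a corner $x$. There is a path in $Q$ from $x$ to a corner with fewer collapsed edges, along which $\df(T,\cdot)\le j+\frac{n}{2(j-1)}$.
\end{lemma}
\begin{proof}
Removing the collapsed edges leaves $j+1$ properly colored subtrees. At least $j-1$ of them contain neither $p_1$ nor $p_2$, and one of these has at most $n/(j-1)$ vertices. Invert it by Lemma~\ref{lem:invert}. The edges leaving this subtree were collapsed, and afterwards they have length one.
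\end{proof}

\paragraph{Mapping to the flip graph.}
The next lemma holds for every graph $\Sol$ on the spanning trees.

\begin{lemma}\label{lem:fix}
Let every tree $T$ have a nonempty set $C(T)\subseteq Q$ on which $\df(T,\cdot)\le D$. Suppose that for every edge $TT'$ of $\Sol$ and every $x\in C(T)$ there is a path $\xi\colon[0,1]\to Q$ from $x$ to $C(T')$ with
\[
(1-\lambda)\df(T,\xi(\lambda))+\lambda\df(T',\xi(\lambda))\le D\qquad\text{for all }\lambda\in[0,1].
\]
Then every continuous $\A\colon Q\to\Sol$ has an input $x$ with $\df(\A(x),x)\le D$.
\end{lemma}
\begin{proof}
Let $\pi\colon\widetilde\Sol\to\Sol$ be the universal cover of the component containing $\A(Q)$; the graph $\widetilde\Sol$ is a tree. Since $Q$ is convex, $\A$ lifts to a continuous map $\widetilde\A\colon Q\to\widetilde\Sol$ with $\pi\circ\widetilde\A=\A$~\cite[Section~1.3]{Hat}. Since $Q$ is compact, the image lies in a finite subtree $R$.

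Root $R$ at a vertex $r$ and choose $\sigma(r)\in C(\pi(r))$. Working away from the root, extend $\sigma$ over each edge by the path from the hypothesis. This gives a continuous map $\sigma\colon R\to Q$ with $\df(\pi(y),\sigma(y))\le D$ for all $y\in R$.

A finite tree is a retract of a disk, so by Brouwer's theorem $\widetilde\A\circ\sigma\colon R\to R$ has a fixed point $y$. For $x=\sigma(y)$ we have $\A(x)=\pi(y)$, as required.
\end{proof}

\paragraph{Constructing the algorithm.}
For $n\le684$, a fixed tree meets the upper bound of Theorem~\ref{thm:main}. For larger $n$, put $k=\lfloor\sqrt{2n}\rfloor-1$ and $\theta=k/(n-1)$. Then
\[
2i(k-i)\le k^2/2\le n-k\ \text{ for all } i,\qquad k\theta\le2,\qquad \theta\le1/18 .
\]
We call $p_1,\dots,p_k$ \emph{hubs}. All other points will be leaves attached to hubs. Divide all distances by $W(P)$, and define the continuous functions
\[
\gamma=1-\max_{i,j}\|p_i-p_j\|,\qquad y_i=1-\max_j\|p_i-p_j\| .
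\]
Hub $p_i$ is \emph{decided} if $\gamma<2\theta$ and $y_i<\frac12-6\theta$. This is an open condition on the input.

\begin{lemma}\label{lem:sides}
The decided hubs can be partitioned into at most two \emph{sides}, such that $\|p_i-p_j\|\le y_i+y_j+\gamma$ whenever $p_i,p_j$ are on the same side. Whether two decided hubs are on the same side is locally constant in the input.
\end{lemma}
\begin{proof}
Assume $\gamma<2\theta$, and let $a,b$ be a farthest pair. The path from $a$ to $b$ in an EMST has length $\ell\in[1-\gamma,1]$, so the rest of the EMST has length at most $\gamma$. For a point $p$, let $\alpha(p)\in[0,\ell]$ be the position, measured from $a$, at which $p$ lies on or is attached to this path. Then
\[
\|p-q\|\le|\alpha(p)-\alpha(q)|+\gamma .
\]
A tree path starting at $p_i$ avoids the part before $\alpha(p_i)$ or the part after it. Hence $\min(\alpha(p_i),\ell-\alpha(p_i))\le y_i$, which is less than $\ell/2$ if $p_i$ is decided. Define the sides by comparing $\alpha(p_i)$ with $\ell/2$. The distance bound follows.

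Now join two points if their distance exceeds $\frac12+2\theta$. Their $\alpha$-values then differ by more than $\ell/2$, so every such edge crosses the middle of the path. A decided hub $p_i$ on the side of $a$ satisfies
\[
\|p_i-b\|\ge(1-\gamma)-(y_i+\gamma)>\tfrac12+2\theta,
\]
so it is joined to $b$. The same holds with $a$ and $b$ exchanged, and $a$ is joined to $b$. Thus any two decided hubs are connected by a walk, and its length is even exactly if they are on the same side. This description does not depend on our choices, and the walk survives small perturbations of the input.
\end{proof}

Put $m=k-2$. For every partition $\chi$ of $p_1,\dots,p_m$ into at most two sides, we define a path $\Gamma_\chi\colon[0,m]\to\Sol$ of slides. It starts at the star centered at $p_1$. At each integer $i$, each of $p_1,\dots,p_{i+1}$ will have at least $2(k-i-1)$ non-hub leaves. On the interval $[i-1,i]$ we do the following.
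\begin{enumerate}
\item If an earlier hub is on the same side as $p_i$, slide the edge $p_ip_1$ until it joins $p_i$ to the last such hub. We call the resulting edge a \emph{link}.
\item Slide non-hub leaves to $p_{i+1}$, one at a time, until it has at least $2(k-i-1)$ of them. Never let one of $p_1,\dots,p_i$ drop below this number. This is possible because $2(i+1)(k-i-1)\le n-k$.
\end{enumerate}
We make all choices so that $\Gamma_\chi$ on $[0,i]$ depends only on the partition of $p_1,\dots,p_i$. Every tree visited during $[i-1,i]$ has these properties:
\begin{itemize}
\item it has at least $i-3$ links among $p_1,\dots,p_{i-1}$, and each hub is in at most two links;
\item each of $p_1,\dots,p_i$ has at least $2(k-i-1)\ge2$ non-hub leaves.
\end{itemize}

Let $\mu_i$ be the value $\frac1\theta\min(2\theta-\gamma,\ \frac12-6\theta-y_i)$, truncated to $[0,1]$. It is positive exactly when $p_i$ is decided. Our algorithm is
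\[
\A(P)=\Gamma_\chi(h(P)),\qquad h=\sum_{i=1}^m\mu_1\mu_2\cdots\mu_i,
\]
where $\chi$ is any partition that agrees with Lemma~\ref{lem:sides} on the decided hubs. If $p_i$ is undecided, then $h\le i-1$, so the choice of $\chi$ does not matter. At inputs $P'$ close to $P$, only partitions that are also valid for $P$ occur. There are finitely many, and each function $\Gamma_\chi(h(P'))$ is continuous and equals $\A(P)$ at $P$. Hence $\A$ is continuous.

\begin{lemma}\label{lem:alg}
For every input $P$, $\df(\A(P),P)\ge k-35$.
\end{lemma}
\begin{proof}
Every tree has deficiency at least $(n-1)\gamma$, so we may assume $\gamma<\theta$. Let $i=\min(\lfloor h\rfloor+1,m)$. Then $h\in[i-1,i]$, and $p_1,\dots,p_{i-1}$ are decided. Consider a tree visited during $[i-1,i]$. A leaf edge at $p_j$ contributes at least $y_j$ to its deficiency, and a link $p_jp_{j'}$ contributes at least $1-y_j-y_{j'}-\gamma$. The deficiency is therefore at least
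\[
i-3-k\theta+2(k-i-2)\sum_{j\le i}y_j .
\]
If $h=m$, this is at least $k-7$. Otherwise $h<i$, so $\mu_j<1$ for some $j\le i$, which means $y_j>\frac12-7\theta$. The deficiency is then at least $k-5-15k\theta\ge k-35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Slides are also rotations and flips, so Lemma~\ref{lem:alg} gives $\TS\le n+34-k\le n-\sqrt{2n}+36$ in all three cases.

For the lower bound, let $j=\lceil\sqrt{n/2}\,\rceil$, and let $C(T)$ consist of the corners at which $T$ has at most $j$ collapsed edges. Let $TT'$ be an edge of $\Sol$ and $x\in C(T)$. If $x\in C(T')$, let $\xi$ be constant. Otherwise $T'$ has exactly $j+1$ collapsed edges at $x$, and Lemma~\ref{lem:reduce} applied to $T'$ provides $\xi$. The deficiencies of $T$ and $T'$ differ by at most one on every input. So Lemma~\ref{lem:fix} applies with
\[
D=j+2+\frac n{2j}\le\sqrt{2n}+3,
\]
and $\TS\ge n-\sqrt{2n}-4$.

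For $d\ge2$, give $p_i$ the second coordinate $i\eta$ throughout $Q$. The points are then distinct, no edge becomes shorter, and $W\le1+n^2\eta$. Letting $\eta\to0$ gives the same bound.
\end{proof}

The $\Omega(\sqrt n)$ bound of~\cite{MSVW} holds for any connected flip graph. Our method gives a linear bound in this generality, even if adjacent trees are unrelated.

\begin{corollary}
If $\Sol$ is any graph on the spanning trees, then $\TS\ge n/2-3$ for stateless algorithms.
\end{corollary}
\begin{proof}
Let $C(T)$ consist of the corners with at most $n/2+1$ collapsed edges. We first connect any two of them by a path on which $\df(T,\cdot)\le n/2+2$. By Lemma~\ref{lem:reduce} and the convexity of its bound in $j$, each can be connected in this way to a corner with at most one collapsed edge. Two such corners differ by inverting components of $T$ minus at most two edges, and Lemma~\ref{lem:invert} applies to these components.

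At a random corner, the number of collapsed edges is at most one plus a binomial variable with parameters $n-2$ and $1/2$. So $C(T)$ contains more than half of the corners, and $C(T)$ meets $C(T')$ for all $T,T'$. Let $\xi$ move to a common corner during $[0,\eta]$ and then rest. Lemma~\ref{lem:fix} applies with $D=n/2+2+\eta n$, for every $\eta>0$.
\end{proof}

Finally, suppose that $\A$ must also be continuous at inputs where all points coincide, as a literal reading of the input space $\reals^{dn}$ in~\cite{MSVW} requires. The lower bound of Theorem~\ref{thm:main} still holds, and the ratio can be found exactly.

\begin{proposition}\label{prop:collapse}
If stateless algorithms must be continuous on all of $\reals^{dn}$, then $\TS=n-\frac32$ for flips, rotations, and slides.
\end{proposition}
\begin{proof}
The solution $\A(0)$ gives weight at least $1/2$ to some tree $T$, and the remaining weight to a neighbor of $T$. Let $x\in\{0,1\}^n$ properly color $T$. Then $\A(0)$ has ratio at least $n-\frac32$ on $x$. Since $\A(\eta x)\to\A(0)$ as $\eta\to0$, and ratios are invariant under scaling, the lower bound follows.

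Conversely, always output the midpoint of one fixed slide, from $uv$ to $uw$. The triangle $uvw$ has perimeter at most $2W$, so the cost is at most $(n-3)W+\frac12|vw|+W\le(n-\frac32)W$.
\end{proof}

\section{Lipschitz stability}\label{sec:lip}

State-aware algorithms achieve a constant ratio if their speed is unlimited. We now determine how much speed they need.

\begin{theorem}\label{thm:lip}
For every fixed $d\ge2$ there is a constant $C$ such that $\LS(K)=\Theta(n)$ for $K\le n/40$, and $\LS(K)\le C$ for $K\ge Cn$.
\end{theorem}

\subsection{Lipschitz stability of EMSTs below the threshold}

The adversary needs a measure of the tree that it can always increase at a linear rate. The length itself is unsuitable, because its gradient vanishes at the interior vertices of a straight path.

\begin{lemma}\label{lem:liplower}
For $d\ge2$, $\LS(K)\ge n/36-K-O(1)$.
\end{lemma}
\begin{proof}
We work in a plane. All points start in the unit square, with $p_1=(0,0)$ and $p_2=(1,1)$. For a tree $T$, define
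\[
\Phi(T,P)=\max_U\sum_{v\in U}\operatorname{dist}\bigl(v,\operatorname{conv}N_T(v)\bigr).
\]
Here $N_T(v)$ is the set of neighbors of $v$, and $U$ ranges over the independent sets of $T$ that avoid $p_1,p_2$ and contain only vertices of degree at most two. Each term is at most the length of any edge at $v$, so $\Phi$ is at most the length of $T$.

A slide from $uv$ to $uw$ decreases $\Phi$ by at most $2|vw|$. Indeed, $U\setminus\{v,w\}$ remains admissible. We lose at most one term, of size at most $|vw|$, and the term of $u$ changes by at most $|vw|$.

Let $T$ always denote the last tree that the output has visited. Initially it is an endpoint of the edge of $\Sol$ containing the output. During the time interval $[0,1]$ we move the points as follows. Choose an inclusion-maximal maximizer $U$. At least $n/2+1$ vertices have degree at most two, so $|U|\ge(n-2)/6$. Move each $v\in U$ at unit speed straight away from $\operatorname{conv}N_T(v)$, and perpendicular to this segment if $v$ lies on it. All other points rest. The sum over $U$ then grows at rate $|U|$.

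Whenever $T$ changes, we choose $U$ anew. This is legitimate because the output does not depend on the future. These times cannot accumulate, since the motion extends to a limit time and the output must be continuous there.

At time $1$ all points lie in $[-1,2]^2$. Choose a coordinate axis on which the projected edges of $T$ have total length at least $\Phi/2$. During $[1,3]$, move the points perpendicularly onto this axis, at speed at most one. The total projected length changes only through slides, each time by at most the length of the edge slid along. The points $p_1$ and $p_2$ never coincide.

Let $t_1<t_2<\cdots$ be the times at which $T$ changes, and let $\ell_i$ be the length at time $t_i$ of the edge slid along. For $i\ge2$, the output travels at least $\ell_i-2(t_i-t_{i-1})$ between $t_{i-1}$ and $t_i$. Hence $\sum_i\ell_i\le3K+O(1)$. At time $3$, the tree $T$ has length at least
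\[
\frac{n-2}{12}-\sum_i\ell_i\ \ge\ \frac n{12}-3K-O(1).
\]
The cost of the output differs from this length by $O(1)$, while $W\le3$.
\end{proof}

\subsection{Lipschitz stability of EMSTs above the threshold}

With speed $O(n)$, the output can travel a distance $O(W)$ while the points move by $W/n$. In that time we can thus afford a constant number of flips in each of many disjoint subtrees. We maintain a minimum spanning tree for artificial weights, designed so that all necessary flips have this form. The weights come from grids on snapshots of the input. The snapshots expire, and we phase them in and out gradually.

Constants may depend on $d$. We may assume that $n$ is large, since otherwise a fixed tree suffices.

\paragraph{Phases.}
We measure time by the distance that the input has traveled, and divide it into \emph{phases} $t=0,1,\dots$ A \emph{scale} is an integer power of two. If phase $t$ starts with EMST length $W_t$, its duration $\delta_t$ is the largest scale not exceeding $W_t/(4n)$. During the phase the EMST length stays in $[W_t/2,3W_t/2]$, so $\delta_{t+1}/\delta_t\in\{\frac12,1,2\}$. Since $W$ is bounded away from zero along a motion, there are finitely many phases. For $t<0$ we pretend that the points rested at their initial positions.

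Cutting a tour of length at most $2W$ into pieces partitions the points into $O(1+W/r)$ groups of diameter at most $r$. We also use Few's theorem~\cite{Few}: for $d\ge2$, any $s$ points of diameter at most $r$ have a spanning path of length $O(rs^{1-1/d})$.

\begin{lemma}\label{lem:tame}
There is a constant $c>0$ such that, within any $\lambda\le cn^{1/d}$ consecutive phases, $\delta_t$ varies by a factor $O(\lambda^{d-1})$.
\end{lemma}
\begin{proof}
Let $\delta_s$ be the largest value among these phases, and let $t$ be any of them. Points move by at most $\tau=\lambda\delta_s$ during these phases. Cut a tour at the start of phase $t$ into $N=O(1+W_t/\tau)$ groups of diameter at most $\tau$. At the start of phase $s$, the groups have diameter at most $3\tau$, and connecting them in tour order costs $O(W_t+\tau N)$. By Few's theorem and concavity,
\[
W_s=O\bigl(W_t+\tau N+\tau N^{1/d}n^{1-1/d}\bigr).
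\]
Dividing by $n$ gives
\[
\delta_s=O\bigl(\delta_t+\lambda n^{-1/d}\delta_s+(\lambda\delta_s)^{1-1/d}\delta_t^{1/d}\bigr).
\]
For small $c$, the middle term can be absorbed on the left, and the claim follows.
\end{proof}

Let $\Lambda_k=2^{2^k}$ and $B=2^{6d+3}$. We use \emph{levels} $k$ with $\kappa\le k\le k^*$. Here $\kappa$ is a sufficiently large constant, and $k^*$ is minimal with $\Lambda_{k^*-1}\ge12n$. Whenever we use that $\kappa$ is large, the constants involved depend only on $d$. As $B^{k^*}$ is polylogarithmic in $n$, Lemma~\ref{lem:tame} gives the following for every level $k$:
\begin{equation}\label{eq:tame}
\parbox{0.86\textwidth}{if $|t-t'|\le4B^k$, then $\delta_{t'}\le\Lambda_{k-6}\delta_t$, and no point moves more than $\Lambda_{k-6}\delta_t$ during the phases from $t$ to $t'$.}
\end{equation}

\paragraph{Snapshots.}
At the start of every phase $b$ that is an odd multiple of $B^k$, we record the positions of the points. This \emph{snapshot} $v$ has level $k$ and is alive in the phases $[b,e)$, where $e=b+4B^k$. Two snapshots of each level are alive at any time. No two snapshots have the same $b$ or the same $e$. We put
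\[
\zeta_v=\Lambda_{k-5}\delta_b,\qquad \lo_v=\Lambda_{k-3}\delta_b,\qquad \hi_v=\Lambda_k\delta_b .
\]
By \eqref{eq:tame}, points move by at most $\zeta_v/4$ while $v$ is alive. We call $v$ \emph{far} from a scale $\omega$ if $\omega\le\zeta_v$, and \emph{near} $\omega$ if $\zeta_v<\omega\le\hi_v$. A snapshot is near at most $2^k$ scales.

At each scale $\omega\le\hi_v$, the snapshot has an axis-parallel grid of side length $8^k\max(\omega,\lo_v)$. These grids share a common shift, so they are nested. The snapshot \emph{allows} a pair of points at scale $\omega$ if their recorded positions lie in one cell and have distance at most $\max(\omega,\lo_v)$.

To choose the shift, call a point \emph{marked} if its recorded position is within distance $\zeta_v$ of a hyperplane of the finest grid. For each scale $\omega$ that $v$ is near, partition the recorded positions into the minimum number $N_v(\omega)$ of groups of diameter at most $\omega$. Call a group \emph{marked} if it comes within distance $\omega$ of a hyperplane of the grid at scale $\omega$. Under a uniformly random shift, a point is marked with probability $O(\Lambda_{k-5}^{-3})$, and a group with probability $O(8^{-k})$. By Markov's inequality and a union bound over the scales, some shift gives
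\begin{equation}\label{eq:shift}
O(n\Lambda_{k-5}^{-3})\text{ marked points, and }O(4^{-k}N_v(\omega))\text{ marked groups for each such }\omega .
\end{equation}
We fix such a shift.

\paragraph{Weights.}
Every living snapshot $v$ assigns to each pair of points a \emph{cap}, which is a scale not exceeding $\hi_v$. The graph $G(\omega)$ contains a pair if it is allowed at scale $\omega$ by all living snapshots whose cap for that pair exceeds $\omega$. These graphs grow with $\omega$. In phase $t$, let $\omega_0=\Lambda_\kappa\delta_t$, and let $w(pq)$ be the smallest scale $\omega\ge\omega_0$ with $pq\in G(\omega)$. Our algorithm maintains a minimum spanning tree for $w$.

The caps of a snapshot of level $k$ start at $\Lambda_{\kappa-1}\delta_b$. For each $j$ with $\kappa\le j\le k$, they pass through two \emph{$j$-stages}:
\begin{itemize}
\item during the phases $[b+B^{j-1},b+B^j)$ they rise to $\Lambda_j\delta_b$;
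\item during the phases $[e-B^j,e-B^{j-1})$ they fall to $\Lambda_{j-1}\delta_{e-B^j}$.
\end{itemize}
During $[b+B^k,e-B^k)$ all caps equal $\hi_v$, and the snapshot is \emph{active}. Every level has exactly one active snapshot. At most two snapshots are in a $j$-stage at any time, because their values $b$ and $e$ are multiples of $B^j$.

By \eqref{eq:tame}, the caps are at most $\omega_0$ before the first stage and after the last. In every phase $t$ of a $j$-stage they lie in $[\Lambda_{j-2}\delta_t,\Lambda_{j+1}\delta_t]$, and the stage consists of at most $2^j$ doublings or halvings.

We split each doubling or halving, say between $\omega$ and $2\omega$, into \emph{steps}. Take a grid of side length $\omega/(8\sqrt d)$. Color each point by the index, modulo $q$ in every coordinate, of the cell containing it at the start of the stage. Here $q=\Theta(8^j)$, with a sufficiently large constant depending only on $d$. One step changes the caps of all pairs that have one given pair of colors. Thus the caps of one snapshot differ by at most a factor two.

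A $j$-stage needs $O(2^{(6d+1)j})$ steps. It performs one in each phase that is an odd multiple of $2^j$, until it is done. It contains $\Omega(2^{(6d+2)j})$ such phases, which suffices for large $\kappa$. Each phase has at most two steps in total.

\begin{lemma}\label{lem:G}
In phase $t$, let $\omega\ge\omega_0$ be a scale with $\Lambda_j\le\omega/\delta_t<\Lambda_{j+1}$. Throughout the phase:
\begin{enumerate}
\item[(a)] the edges of $G(\omega)$ have length at most $2\omega$, and its components have diameter $O(8^j\omega)$;
\item[(b)] $O(1)$ living snapshots are near $\omega$;
\item[(c)] for a set of diameter at most $\omega/2$, every living snapshot $v$ with $\hi_v\geq\omega$ splits the set into at most $2^d$ classes by its grid at scale $\omega$, and allows all pairs within a class.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j+2>k^*$, then $\omega\ge12n\delta_t$ exceeds the diameter of the input, and (a) is trivial. Otherwise let $v$ be the active snapshot of level $j+2$. By \eqref{eq:tame}, $\lo_v\le\omega<\hi_v$, and no point has moved more than $\omega/2$ since $v$ was taken. All edges of $G(\omega)$ are allowed by $v$, which gives (a).

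By \eqref{eq:tame}, a snapshot near $\omega$ has its level in $[j,j+6]$, which gives (b). For (c), the recorded positions of the set have diameter at most $\omega/2+\zeta_v/2\le\max(\omega,\lo_v)$.
\end{proof}

\paragraph{Solution quality.}
By Lemma~\ref{lem:G}(a), the length of a tree is at most twice its weight.

\begin{lemma}\label{lem:weight}
In phase $t$, a minimum spanning tree for $w$ has weight $O(W_t)$.
\end{lemma}
\begin{proof}
Write $\#G$ for the number of components of a graph $G$. By Kruskal's algorithm, the weight is
\[
(n-1)\omega_0+\sum_{\omega\ge\omega_0}\omega\,(\#G(\omega)-1),
\]
where the sum is over scales. The first term is $O(W_t)$. Let $H(\omega)$ join the pairs at distance at most $\omega/2$ at the start of the phase. Since $\#H(\omega)-1$ counts the EMST edges longer than $\omega/2$, we have $\sum_\omega\omega(\#H(\omega)-1)\le4W_t$.

By Lemma~\ref{lem:G}(c), an edge of $H(\omega)$ that is missing from $G(\omega)$ is cut by the grid of a far or a near snapshot. In the far case, both endpoints are marked points of that snapshot. In the near case, both lie in its marked groups for $\omega$. A component of $G(\omega)$ that contains no such endpoint is a union of components of $H(\omega)$.

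A marked group now has diameter at most $2\omega$, so it can be split into $O(1)$ sets of diameter at most $\omega/2$. Discard the points marked by far snapshots. By Lemma~\ref{lem:G}(b,c), each of these sets then splits into $O(1)$ cliques of $G(\omega)$. Hence $\#G(\omega)-\#H(\omega)$ is at most the number of points marked by far snapshots, plus $O(1)$ times the number of marked groups of near snapshots.

Consider a living snapshot $v$ of level $k$. By \eqref{eq:tame} and \eqref{eq:shift}, its marked points contribute
\[
\sum_{\omega\le\zeta_v}\omega\cdot O(n\Lambda_{k-5}^{-3})=O(n\delta_b\Lambda_{k-5}^{-2})=O(W_t/\Lambda_{k-5}).
\]
Now let $v$ be near $\omega$. A set of current diameter at most $\omega/2$ has recorded diameter at most $\omega$, so $N_v(\omega)=O(1+W_t/\omega)$. For $\omega\ge W_t$, the bound in \eqref{eq:shift} is less than one, as $\kappa$ is large, and no group is marked. For $\omega<W_t$, there are $O(4^{-k}W_t/\omega)$ marked groups. Over at most $2^k$ scales, the marked groups thus contribute $O(2^{-k}W_t)$. Summing over the two living snapshots of each level gives $O(W_t)$.
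\end{proof}

\paragraph{Speed of the output.}
It remains to follow the changes of $w$ by slides. For a slide along $g$, a \emph{price} is a positive upper bound on the length of $g$ throughout the current phase.

\begin{lemma}\label{lem:speed}
In phase $t$, the minimum spanning tree for $w$ can be updated by slides of total price $O(W_t)$, and all intermediate trees have length $O(W_t)$.
\end{lemma}
\begin{proof}
Each phase has at most three updates. The first takes place at its start, when $\omega_0$ is reset and snapshots appear or expire. The others are steps. A step between $\omega$ and $2\omega$ changes only the graph $G(\omega)$.

The first update, and every step with $\omega\le\omega_0$, leaves $G(\omega')$ unchanged for all $\omega'\ge2\omega_0$. It then suffices to replace the subtrees on the components of $G(2\omega_0)$. These have diameter $O(\delta_t)$ by Lemma~\ref{lem:G}(a). Lemma~\ref{lem:slides}(b) does this with $O(n)$ slides of price $O(\delta_t)$ each. The intermediate subtrees have total length $O(n\delta_t)$.

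Now consider a step of a $j$-stage with $\omega\ge2\omega_0$. Let $X$ be a component of $G(2\omega)$. By Lemma~\ref{lem:G}(a), it has diameter $O(8^j\omega)$. By \eqref{eq:tame}, points have moved at most $\omega/32$ since the stage began. By the choice of $q$, the points of one color in $X$ therefore started the stage in a single cell of the coloring grid. They now form a set $Y$ of diameter at most $\omega/4$.

We claim that $Y$ splits into $O(1)$ cliques of $G(\omega/2)$. By Lemma~\ref{lem:G}(c), it suffices to show that only $O(1)$ snapshots with a cap above $\omega/2$ cut $Y$ with their grid at scale $\omega/2$. Such a snapshot is near $\omega$ or far from it, and only $O(1)$ are near. A far snapshot has the same grid at scales $\omega/2$ and $2\omega$. If all its caps exceed $2\omega$, then $X$ lies in one cell, and $Y$ is not cut. Otherwise its caps lie in $[\omega/2,4\omega]$. It is then in a $j'$-stage with $|j'-j|=O(1)$, and there are $O(1)$ such snapshots. This proves the claim.

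The step changes weights only between $\omega$ and $2\omega$, and within $X$ it affects only pairs of two given colors. By the claim, these pairs touch $O(1)$ components of $G(\omega/2)$. Apply the changes for one pair of these components at a time. After contracting the components of $G(\omega/2)$ and keeping a lightest edge of each parallel class, this changes a single edge weight. So at most one flip within $X$ restores minimality.

Hence the step needs $O(1)$ flips in each component $X$. Meanwhile, all weights remain within a factor two of their values before the step. By Lemmas~\ref{lem:slides}(a) and~\ref{lem:G}(a), each flip has price at most twice the weight of the subtree on $X$. These subtrees are disjoint, so the total price is $O(W_t)$ by Lemma~\ref{lem:weight}. The sliding edge has length $O(W_t)$, so the intermediate trees have length $O(W_t)$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
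The first statement follows from Lemma~\ref{lem:liplower} and the upper bound $n-1$.

For the second, start with a minimum spanning tree for the initial weights. At the start of phase $t$, compute the slides of Lemma~\ref{lem:speed}; they depend only on the past. Give each slide a share of the phase proportional to its price, and perform it at a uniform rate. The output is continuous, and its speed relative to the input is $O(W_t/\delta_t)=O(n)$. Its cost is $O(W_t)$, while the EMST has length at least $W_t/2$.
\end{proof}

\section{Conclusion}\label{sec:con}

Memory and speed are both essential for stable spanning trees. Without memory, the best approximation ratio is $n-\sqrt{2n}\pm O(1)$, however fast the tree may change. With memory, the ratio drops from linear to constant when the speed passes a threshold of order $n$.

Several questions remain open. We have not determined the additive constant in Theorem~\ref{thm:main}, or the behavior of $\LS(K)$ for $n/40<K<Cn$; our constant $C$ is very large. The adversary of Lemma~\ref{lem:liplower} reacts to the output, so clairvoyant algorithms, which know the entire motion, may need less speed. Finally, the state-aware topological stability ratios are still not known exactly. For rotations, the lower bound of about $1.162$ from~\cite{MSVW} now faces the upper bound $5/4$. For slides, we have not improved the bounds $1+1/\pi$ and $3/2$ given there.

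\end{document}
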